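\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bN}{\mathbf N}
\newcommand{\bI}{\mathbf I}
\newcommand{\bW}{\mathbf W}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\im}{Im}

\title{Hankel-total positivity of the row-generating polynomials
for the higher-order Stirling cycle triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb and Sokal conjectured that the $r$th-order Stirling cycle polynomials
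$c_{r,n}(q)$ are coefficientwise Hankel-totally positive for every $r$. This
is known for $r\le2$. We prove the numerical form of the conjecture for every
$r$: all Hankel minors are positive for all $q>0$. More generally, we obtain a
Stieltjes moment sequence whenever the cycles are weighted, according to their
lengths, by a Stieltjes moment sequence. For the coefficientwise form, we extend
Zhu's criterion of binomial-total positivity to production matrices that vary
with the row. For $r=3$, this proves the conjecture for all minors, of any
order, whose row indices have the same parity. In particular,
$(c_{3,2n}(q))_{n\ge0}$ and $(c_{3,2n+1}(q))_{n\ge0}$ are coefficientwise
Hankel-totally positive. We also prove the conjecture for minors of order two
and every $r$. For the remaining minors the coefficientwise conjecture is not
settled here.
\bigskip\\
{\sl \textbf{MSC}:}\quad 05A15; 05A20; 11B73; 15B48; 30E05; 44A60
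\bigskip\\
{\sl \textbf{Keywords}:}\quad Hankel-total positivity; Binomial-total
positivity; Production matrices; Stieltjes moment sequences; Higher-order
Stirling cycle numbers
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Zhu22}, Zhu proved that the row-generating polynomials of a triangle
are coefficientwise Hankel-totally positive if its production matrix is a
product of factors that stay totally positive after conjugation by the binomial
matrix. That criterion requires one production matrix for all rows. For the
higher-order Stirling cycle triangles, introduced later by Deb and Sokal
\cite{DS25}, the natural production matrix changes from row to row. However, it
repeats itself up to a shift of its indices, and this allows us to adapt Zhu's
method. Our aim is to study the conjecture of Deb and Sokal on the Hankel-total
positivity of the row-generating polynomials of these triangles.

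The paper is arranged as follows. Subsection \ref{sub:TP} fixes the
terminology, and Subsection \ref{sub:St} states the conjecture and our main
theorem. In Section \ref{sec:prod} we prove a criterion for shift-periodic
production matrices. Section \ref{sec:coef} contains the coefficientwise
results for the Stirling cycle polynomials. In Section \ref{sec:SM} we prove
their Stieltjes moment property by means of an autonomous differential
equation.

\subsection{Total positivity}\label{sub:TP}

A real matrix is \textbf{totally positive} if none of its minors is negative.
For real polynomials $f$ and $g$, write $f\succeq g$ if $f-g$ has nonnegative
coefficients. A matrix of polynomials is \textbf{coefficientwise totally
positive} if every minor is $\succeq0$. We add the words \textbf{of order $p$}
when only the minors of size at most $p$ are considered. A sequence
$(a_n)_{n\ge0}$ is \textbf{(coefficientwise) Hankel-totally positive} if
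$[a_{i+j}]_{i,j\ge0}$ is (coefficientwise) totally positive.

Bidiagonal matrices with entries $\succeq0$ are coefficientwise totally
positive. By the Cauchy--Binet formula, so is the product of two
coefficientwise totally positive matrices, provided the left one is
\emph{row-finite}, that is, has finitely many nonzero entries in each row.

A real sequence is a \textbf{Stieltjes moment sequence} if
$a_n=\int_0^\infty y^n\,d\mu(y)$ for a nonnegative measure $\mu$. We use the
following classical facts \cite{Akh65,Pin10}. A real sequence is a Stieltjes
moment sequence if and only if it is Hankel-totally positive, and if and only
if both $[a_{i+j}]$ and $[a_{i+j+1}]$ are positive semidefinite. Hence the
property is preserved by termwise limits and by integration against a
nonnegative weight. If $\mu$ has infinite support, then every Hankel minor is
strictly positive.

\subsection{The higher-order Stirling cycle triangles}\label{sub:St}

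Throughout, $m=r-1$ and $\langle y\rangle_k=y(y+1)\cdots(y+k-1)$.

\begin{definition}[\cite{DS25}]
The \textbf{$r$th-order Stirling cycle number} $C_{n,k}=C^{(r)}_{n,k}$ counts
the permutations of $n+mk$ letters that have $k$ cycles, each of length at
least $r$. The \textbf{$r$th-order Stirling cycle polynomial} is
$c_{r,n}(q)=\sum_{k=0}^nC_{n,k}q^k$.
\end{definition}

We have $C_{0,k}=\delta_{0k}$. For $n\ge1$, the number $C_{n,k}$ is positive
exactly when $1\le k\le n$. According to whether or not the cycle containing the
largest letter is longer than $r$, we get the recurrence \cite[Lemma 1.1]{DS25}
\begin{equation}\label{eq:rec}
C_{n+1,k}=(n+mk)\,C_{n,k}+\langle n+m(k-1)+1\rangle_m\,C_{n,k-1}.
\end{equation}
For $r=3$, the first polynomials are $1$, $2q$, $6q+40q^2$ and
$24q+420q^2+2240q^3$.

\begin{conj}[Deb and Sokal {\cite[Section 1.3]{DS25}}]\label{conj}
For every $r\ge1$, the sequence $(c_{r,n}(q))_{n\ge0}$ is coefficientwise
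Hankel-totally positive in $q$.
\end{conj}

For $r=1$ we have $c_{1,n}(q)=\langle q\rangle_n$, and the conjecture follows
from a continued fraction of Euler. Deb and Sokal proved the case $r=2$
\cite[Theorem 1.5]{DS25}. For $r\ge3$ the coefficients in \eqref{eq:rec} are no
longer affine in $n$ and $k$. So the results on affine recurrences, such as the
theorems of order two due to Chen, Wang and Yang \cite{CWY11} and Salas
\cite{Sal26}, do not apply. Chen and Wang \cite{CW26} recently proved the
conjectures of \cite{DS25} on log-concavity within a row. Our result on
Conjecture \ref{conj} is the following.

\begin{thm}\label{thm:main}
Let $\mathbf H_r(q)=[c_{r,i+j}(q)]_{i,j\ge0}$.
\begin{itemize}
\item[\rm(i)] For every $r\ge2$ and every real $q>0$, all minors of
$\mathbf H_r(q)$ are strictly positive.
\item[\rm(ii)] For every $r\ge2$, the matrix $\mathbf H_r(q)$ is
coefficientwise totally positive of order $2$.
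\item[\rm(iii)] A minor of $\mathbf H_3(q)$, of any order, has nonnegative
coefficients if all its row indices, or all its column indices, have the same
parity.
\end{itemize}
\end{thm}

Part (i) settles the numerical form of Conjecture \ref{conj}. Parts (ii) and
(iii) fall short of the full coefficientwise statement. We prove (iii), (ii)
and (i) in Subsections \ref{sub:three}, \ref{sub:two} and \ref{sub:cons},
respectively.

\section{Total positivity from shift-periodic production matrices}
\label{sec:prod}

Rows and columns are indexed by $0,1,2,\ldots$. Let $\be_0=(1,0,0,\ldots)^T$,
let $\Delta$ be the matrix with $1$ on the superdiagonal and $0$ elsewhere, and
let $\bB_q=[\binom ik q^{i-k}]_{i,k\ge0}$. Part (i) of the next lemma is the
basic theorem on output matrices from \cite{PSZ23}. Part (ii) is proved in the
same way.

\begin{lem}\label{lem:nested}
Let $\bQ,\bQ_0,\bQ_1,\ldots$ be row-finite and coefficientwise totally
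positive. Then the following matrices are coefficientwise totally positive:
\begin{itemize}
\item[\rm(i)] the matrix $\mathcal O(\bQ)$ whose $i$th row is $\be_0^T\bQ^i$;
\item[\rm(ii)] the matrix whose $j$th column is $\bQ_0\cdots\bQ_{j-1}\be_0$.
\end{itemize}
\end{lem}

\begin{proof}
(ii) We use induction on the number of columns, for all sequences $(\bQ_j)$ at
once. The first $n+1$ columns form the matrix $[\,\be_0\mid\bQ_0\mathbf M\,]$,
where $\mathbf M$ consists of the first $n$ columns for the sequence
$\bQ_1,\bQ_2,\ldots$. By induction, $\bQ_0\mathbf M$ is coefficientwise totally
positive. A minor that uses the column $\be_0$ is $0$, $1$ or a minor of
$\bQ_0\mathbf M$.

(i) The first $n+1$ rows arise from the first $n$ rows by multiplying on the
right by $\bQ$ and placing $\be_0^T$ on top. So the same induction applies.
\end{proof}

In particular, $\bB_q=\mathcal O(q\bI+\Delta)$ is coefficientwise totally
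positive.

\begin{definition}[\cite{Zhu22}]
A row-finite matrix $\bP$, whose entries do not involve $q$, is
\textbf{binomial-totally positive} if $\bB_q^{-1}\bP\bB_q$ is coefficientwise
totally positive.
\end{definition}

This property passes to products. Setting $q=0$ shows that it implies the
coefficientwise total positivity of $\bP$ itself.

\begin{definition}
A sequence $(\bP_n)_{n\ge0}$ of row-finite matrices is \textbf{shift-periodic
with period $d\ge1$} if $\Delta\bP_n=\bP_{n+d}\Delta$ for all $n\ge0$. Its
\textbf{output matrix} is the matrix whose $n$th row is
$\be_0^T\bP_0\cdots\bP_{n-1}$.
\end{definition}

\begin{thm}\label{thm:periodic}
Let $(\bP_n)_{n\ge0}$ be shift-periodic with period $d$, and let $A_n(q)$ be
the $n$th row-generating polynomial of its output matrix. If every $\bP_n$ is
binomial-totally positive, then $[A_{di+j}(q)]_{i,j\ge0}$ is coefficientwise
totally positive.
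\end{thm}

\begin{proof}
Put $\mathbf v=\bB_q\be_0=(1,q,q^2,\ldots)^T$ and
\[
\mathbf u_n=\bP_0\cdots\bP_{n-1}\mathbf v,\qquad
\bQ=\bP_0\cdots\bP_{d-1}\Delta .
\]
Then $A_n(q)=\be_0^T\mathbf u_n$. Shift-periodicity and
$\Delta\mathbf v=q\mathbf v$ give
\[
\bQ\mathbf u_n=\bP_0\cdots\bP_{d-1}\bP_d\cdots\bP_{n+d-1}\Delta\mathbf v
=q\,\mathbf u_{n+d}.
\]
Hence $\be_0^T\bQ^i\mathbf u_j=q^iA_{di+j}(q)$. With
$\widetilde\bP_n=\bB_q^{-1}\bP_n\bB_q$, we also have
$\mathbf u_j=\bB_q\widetilde\bP_0\cdots\widetilde\bP_{j-1}\be_0$. Therefore
\begin{equation}\label{eq:factor}
\bigl[q^iA_{di+j}(q)\bigr]_{i,j\ge0}=\mathcal O(\bQ)\,\bB_q\,\mathbf M,
\end{equation}
where the $j$th column of $\mathbf M$ is
$\widetilde\bP_0\cdots\widetilde\bP_{j-1}\be_0$. All three factors are
coefficientwise totally positive by Lemma \ref{lem:nested}, and the first two
are row-finite. Removing the factor $q^i$ from row $i$ only divides each minor
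by a power of $q$.
\end{proof}

\section{Coefficientwise positivity for the Stirling cycle polynomials}
\label{sec:coef}

Let $r\ge2$, $\bX=\operatorname{diag}(0,1,2,\ldots)$ and $\bN_n=m\bX+n\bI$. By
\eqref{eq:rec}, the triangle $[C_{n,k}]$ is the output matrix of
\[
\bP_n=\bN_n+\langle\bN_n+\bI\rangle_m\,\Delta .
\]
From $\Delta\bX=(\bX+\bI)\Delta$ we get
$\Delta\bN_n=\bN_{n+m}\Delta=(\bN_n+m\bI)\Delta$. Thus $(\bP_n)$ is
shift-periodic with period $m$, and
\begin{equation}\label{eq:split}
\bP_n=\bigl(\bI+\langle\bN_n+\bI\rangle_{m-1}\,\Delta\bigr)\,\bN_n .
\end{equation}

\subsection{Minors of every order for the third-order triangle}
\label{sub:three}

For $m\le2$, the entries of both factors in \eqref{eq:split} are affine in the
row index. Such matrices are covered by \cite[Propositions 3.1 and
3.2]{Zhu22}. We include a short proof of the cases we need.

\begin{prop}\label{prop:bin}
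For real $a,b\ge0$, the matrices $a\bX+b\bI$ and $\bI+(a\bX+b\bI)\Delta$ are
binomial-totally positive.
\end{prop}

\begin{proof}
The identities $i\binom ik=k\binom ik+(k+1)\binom i{k+1}$ and
$\binom{i+1}k=\binom ik+\binom i{k-1}$ say that
\[
\bB_q^{-1}\bX\bB_q=\widetilde\bX,\qquad \bB_q^{-1}\Delta\bB_q=q\bI+\Delta,
\]
where $\widetilde\bX$ is lower-bidiagonal with $\widetilde X_{k,k}=k$ and
$\widetilde X_{k+1,k}=(k+1)q$. This proves the first assertion.

The conjugate of the second matrix is $\bI+\bW$, where
$\bW=(a\widetilde\bX+b\bI)(q\bI+\Delta)$ is tridiagonal and coefficientwise
totally positive. A nonzero minor of a tridiagonal matrix is a product of
off-diagonal entries and principal minors. The off-diagonal entries of
$\bI+\bW$ are those of $\bW$, and each principal minor of $\bI+\bW$ is $1$ plus
a sum of principal minors of $\bW$. So all minors of $\bI+\bW$ are $\succeq0$.
\end{proof}

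\begin{thm}\label{thm:three}
For $r\in\{2,3\}$, the matrix $[c_{r,(r-1)i+j}(q)]_{i,j\ge0}$ is
coefficientwise totally positive.
\end{thm}

\begin{proof}
The first factor in \eqref{eq:split} is $\bI+\Delta$ for $r=2$ and
$\bI+(2\bX+(n+1)\bI)\Delta$ for $r=3$. By Proposition \ref{prop:bin}, every
$\bP_n$ is binomial-totally positive. Now apply Theorem \ref{thm:periodic} with
$d=r-1$.
\end{proof}

For $r=2$ this recovers the theorem of Deb and Sokal. For $r=3$, the matrix
$[c_{3,2i+j}(q)]$ consists of the even rows of $\mathbf H_3(q)$. Deleting its
zeroth column gives the odd rows. Since $\mathbf H_3(q)$ is symmetric, Theorem
\ref{thm:main}(iii) follows. In particular:

\begin{cor}
Both $(c_{3,2n}(q))_{n\ge0}$ and $(c_{3,2n+1}(q))_{n\ge0}$ are coefficientwise
Hankel-totally positive in $q$.
\end{cor}

\subsection{Minors of order two for every triangle}\label{sub:two}

For $r\ge4$ the first factor in \eqref{eq:split} is not affine, and Proposition
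\ref{prop:bin} is not available. At order two we can argue directly. We begin
with the triangle itself, whose total positivity is also conjectured in
\cite{DS25}.

\begin{prop}\label{prop:TP2}
For every $r\ge2$, the triangle $[C_{n,k}]$ is totally positive of order $2$.
\end{prop}

\begin{proof}
For $n,k\ge1$ put $a_{n,k}=C_{n,k}/(n+mk-1)!$. Then \eqref{eq:rec} gives
\begin{equation}\label{eq:a}
a_{n,1}=1,\qquad a_{n,k}=\sum_{i=1}^{n-1}\frac{a_{i,k-1}}{i+m(k-1)}\quad(k\ge2).
\end{equation}
We claim that, for $k\ge2$, the ratio $a_{n,k}/a_{n,k-1}$ is nondecreasing in
$n\ge k-1$. This is clear for $k=2$. For $k\ge3$, formula \eqref{eq:a} shows
that the ratio is the weighted mean of the numbers
\[
\frac{a_{i,k-1}}{a_{i,k-2}}\cdot\frac{i+m(k-2)}{i+m(k-1)}
\qquad(k-2\le i\le n-1),
\]
with the positive weights $a_{i,k-2}/(i+m(k-2))$. By induction these numbers
are nondecreasing in $i$, and the claim follows. Consequently
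\[
\frac{C_{n,k}}{C_{n,k-1}}=\langle n+m(k-1)\rangle_m\,\frac{a_{n,k}}{a_{n,k-1}}
\]
is nondecreasing in $n\ge k-1$ as well.

Let $p<n$ and $l<k$. We must show $C_{p,l}C_{n,k}\ge C_{p,k}C_{n,l}$. We may
assume that the right side is nonzero, so that $1\le l<k\le p$. Multiplying the
inequalities $C_{n,j}/C_{n,j-1}\ge C_{p,j}/C_{p,j-1}$ over $l<j\le k$ gives the
result.
\end{proof}

The passage from the triangle to its row polynomials follows the pairing
argument used for affine recurrences in \cite{CWY11}.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Write $c_n=c_{r,n}(q)$ and $\omega(N)=N+q\langle N+1\rangle_m$. Then
$\omega(N)\succeq\omega(N')$ for $N\ge N'\ge0$, and \eqref{eq:rec} gives
$c_{n+1}=\sum_kC_{n,k}q^k\omega(n+mk)$. For $p<n$ we obtain
\begin{align*}
c_pc_{n+1}-c_{p+1}c_n
&=\sum_{k,l}C_{n,k}C_{p,l}\,q^{k+l}\bigl(\omega(n+mk)-\omega(p+ml)\bigr)\\
&\succeq\sum_{k,l}C_{n,k}C_{p,l}\,q^{k+l}\bigl(\omega(p+mk)-\omega(p+ml)\bigr)\\
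&=\sum_{k>l}(C_{p,l}C_{n,k}-C_{p,k}C_{n,l})\,q^{k+l}
\bigl(\omega(p+mk)-\omega(p+ml)\bigr).
\end{align*}
The last sum is $\succeq0$ by Proposition \ref{prop:TP2}. Every Hankel minor of
order two has the form $c_ac_{e-a}-c_bc_{e-b}$ with $a<b\le e/2$. It equals
$\sum_{p=a}^{b-1}(c_pc_{e-p}-c_{p+1}c_{e-p-1})$ and is therefore $\succeq0$.
\end{proof}

\section{The Stieltjes moment property from an autonomous differential
equation}\label{sec:SM}

Fix $r\ge2$ and give each cycle of length $j$ a weight $w_j$. Let
$C_{n,k}(\mathbf w)$ be the total weight of the permutations counted by
$C_{n,k}$. By the exponential formula \cite{Com74},
\begin{equation}\label{eq:exp}
C_{n,k}(\mathbf w)=\frac{(n+mk)!}{k!}\,[t^n]\,h(t)^k,\qquad
h(t)=\sum_{j\ge1}\frac{w_{j+m}}{j+m}\,t^j .
\end{equation}
If $w_j=q$ for all $j$, then $C_{n,k}(\mathbf w)=C_{n,k}q^k$.

\subsection{Main result for weighted cycles}

\begin{thm}\label{thm:SM}
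Let $r\ge2$. If $(w_{r+j})_{j\ge0}$ is a Stieltjes moment sequence, then so are
\[
\text{\rm(i)}\ \ \Bigl(\sum_{k=0}^n
\frac{C_{n,k}(\mathbf w)}{(n+(r-2)k+1)!}\Bigr)_{n\ge0},
\qquad
\text{\rm(ii)}\ \ \Bigl(\sum_{k=0}^nC_{n,k}(\mathbf w)\Bigr)_{n\ge0}.
\]
\end{thm}

In the excluded case $r=1$, the sums in (ii) are the moments with cumulants
$(j-1)!\,w_j$, and the corresponding statement is contained in Zhu's cumulant
lifting theorem \cite{Zhu26}. For $r\ge2$ the number of letters depends on $k$,
and we use a different method.

Write $w_{r+j}=\int_0^\infty u^j\,d\sigma(u)$. Each $C_{n,k}(\mathbf w)$ is a
polynomial in finitely many weights, and the Stieltjes moment property is
preserved by limits. So we may assume that $\sigma$ is supported in a bounded
interval $[0,R]$. The case $\sigma=0$ is trivial, so let $\sigma\ne0$. Put
\[
F(s,z)=s^m\int_0^R\frac{d\sigma(u)}{z-us},\qquad V(s,z)=\frac1{1-F(s,z)} .
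\]
The function $V$ is holomorphic on the open set of those
$(s,z)\in\mathbb C^2$ for which $z\ne us$ for all $u\in[0,R]$ and
$F(s,z)\neq1$. On this set we consider, for real $\lambda\ge0$, the equation
\begin{equation}\label{eq:ode}
\frac{ds}{d\lambda}=V(s,z),\qquad s(0,z)=0 .
\end{equation}
It is a classical idea, going back to Loewner, to construct maps between
half-planes from a differential equation with an invariant region. Here the
region is a sector that depends on $z$ and $r$.

\begin{lem}\label{lem:sector}
Let $z=|z|e^{i\psi}\ne0$ with $0<\psi<\pi$, and put $\vartheta=(\pi-\psi)/r$.
The solution of \eqref{eq:ode} exists for all $\lambda\ge0$ and stays in
\[
S=\{\rho e^{-i\chi}:\ \rho\ge0,\ 0\le\chi\le\vartheta\}.
\]
\end{lem}

\begin{proof}
Let $s=\rho e^{-i\chi}\in S$ and $u\ge0$. The number $z-us$ is a nonnegative
combination of $e^{i\psi}$ and $e^{i(\pi-\chi)}$, and its imaginary part is at
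least $\im z>0$. Hence $\int(z-us)^{-1}d\sigma(u)$ has negative imaginary part
and has an argument in $[-\pi+\chi,-\psi]$. For $\rho>0$ it follows that
\begin{equation}\label{eq:arg}
F(s,z)\ \text{ has an argument in }\ [-\pi-(m-1)\chi,\ -\psi-m\chi].
\end{equation}
Since $(m-1)\chi\le\pi-\psi$, this interval lies in $[-2\pi+\psi,-\psi]$.
Therefore $|1-F|\ge\sin\psi$ on $S$. So $V(\cdot,z)$ is holomorphic near $S$ and
bounded on $S$.

Next we examine the two edges of $S$. If $\chi=0$ and $\rho>0$, then $\im F<0$,
and so
\begin{equation}\label{eq:upper}
\im V<0 .
\end{equation}
Now let $\chi=\vartheta$. We have $\psi+r\vartheta=\pi$, so by \eqref{eq:arg}
the number $e^{-i\vartheta}F$ is zero or has an argument in
$[-\pi-m\vartheta,-\pi]$. As $m\vartheta<\pi$, its imaginary part is
nonnegative. Thus $\im\bigl(e^{-i\vartheta}(1-F)\bigr)\le-\sin\vartheta<0$.
Taking reciprocals gives
\begin{equation}\label{eq:lower}
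\im(e^{i\vartheta}V)>0 ,
\end{equation}
and this includes the vertex $s=0$.

The interior of $S$ is given by $\im s<0$ and $\im(e^{i\vartheta}s)>0$. By
\eqref{eq:upper} and \eqref{eq:lower}, a trajectory that starts in the interior
has no first point on the boundary. Since $V$ is bounded on $S$, such a
trajectory exists for all $\lambda\ge0$. These trajectories have a common
Lipschitz constant. Let the starting point tend to $0$. By the Arzel\`a--Ascoli
theorem, a subsequence converges locally uniformly to a solution of
\eqref{eq:ode} with values in $S$. By uniqueness, this is the solution.
\end{proof}

\begin{lem}\label{lem:cauchy}
For every $\lambda>0$ there is a nonnegative measure $\mu_\lambda$, with compact
support in $[0,\infty)$, such that for all large $|z|$
\[
s(\lambda,z)=\sum_{n\ge0}z^{-n}\int y^n\,d\mu_\lambda(y).
\]
\end{lem}

\begin{proof}
We first check that the solution exists on $[0,\lambda]$ for every $z$ outside
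an interval $[0,Z]$. For nonreal $z$ this follows from Lemma \ref{lem:sector}
and complex conjugation. For $z<0$ and $s\ge0$ we have $F\le0$ and $0<V\le1$,
so the solution exists and is real. Finally, choose $Z>3R\lambda$ so large that
$|F(s,z)|\le\frac12$ whenever $|s|\le3\lambda$ and $|z|\ge Z$. For such $z$ the
solution exists on $[0,\lambda]$ and satisfies $|s|\le2\lambda$.

Solutions depend holomorphically on parameters, and $F$ is holomorphic in $1/z$
at $z=\infty$, where it vanishes. Hence $z\mapsto s(\lambda,z)$ is holomorphic
on $(\mathbb C\cup\{\infty\})\setminus[0,Z]$, and $s(\lambda,\infty)=\lambda$.

Put $G(z)=s(\lambda,z)/z$. It is real on $\mathbb R\setminus[0,Z]$, and
$zG(z)\to\lambda$ as $z\to\infty$. If $\im z>0$, then by Lemma
\ref{lem:sector} the number $G(z)$ is zero or has an argument in
$[-\psi-\vartheta,-\psi]\subset(-\pi,0)$. So $\im G\le0$ on the upper
half-plane. By Nevanlinna's representation theorem \cite[Chapter 3]{Akh65}, a
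holomorphic function on the upper half-plane with $\im G\le0$ and
$G(iy)=O(1/y)$ as $y\to+\infty$ has the form
\[
G(z)=\int_{\mathbb R}\frac{d\mu_\lambda(y)}{z-y}
\]
for a finite nonnegative measure $\mu_\lambda$. The Stieltjes inversion formula
shows that $\mu_\lambda$ is supported in $[0,Z]$. Expanding at infinity
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SM}]
Put $t=1/z$. For bounded $s$ and small $|t|$,
\[
\frac{\partial}{\partial s}\bigl(s^mh(ts)\bigr)
=\sum_{j\ge1}w_{j+m}\,t^js^{j+m-1}=F(s,z).
\]
So \eqref{eq:ode} integrates to
\begin{equation}\label{eq:implicit}
s=\lambda+s^mh(ts).
\end{equation}
Since $h(0)=0$, this equation has a unique solution that is a formal power
series in $t$. By Lagrange's inversion formula \cite{Com74}, it is
\[
s=\lambda+\sum_{k\ge1}\frac1{k!}\,
\frac{\partial^{k-1}}{\partial\lambda^{k-1}}
\Bigl(\lambda^{mk}h(t\lambda)^k\Bigr).
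\]
The coefficient of $t^n$ in $\lambda^{mk}h(t\lambda)^k$ is
$\lambda^{n+mk}[t^n]h(t)^k$. Thus \eqref{eq:exp} and Lemma \ref{lem:cauchy}
give, for all $n\ge0$ and $\lambda>0$,
\begin{equation}\label{eq:moments}
\int y^n\,d\mu_\lambda(y)=\sum_{k=0}^nC_{n,k}(\mathbf w)\,
\frac{\lambda^{n+(r-2)k+1}}{(n+(r-2)k+1)!}.
\end{equation}
Taking $\lambda=1$ proves (i). Multiplying \eqref{eq:moments} by $e^{-\lambda}$
and integrating over $\lambda>0$ cancels the factorials and proves (ii).
\end{proof}

\subsection{The Stirling cycle polynomials and their convolutions}
\label{sub:cons}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The constant sequence $w_j=q$ consists of the moments of a point mass $q$ at
$1$. By Theorem \ref{thm:SM}(ii), $(c_{r,n}(q))_{n\ge0}$ is a Stieltjes moment
sequence. For $n\ge1$ we have $c_{r,n}(q)\ge qC_{n,1}=q\,(n+r-2)!$, which grows
faster than any exponential. Hence a representing measure has unbounded, and
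therefore infinite, support. So every Hankel minor is strictly positive.
\end{proof}

We recall two results of Wang and Zhu \cite{WZ16}. First, a Stieltjes moment
sequence is \emph{infinitely log-convex}: it stays nonnegative under all
iterates of the map $(a_n)\mapsto(a_na_{n+2}-a_{n+1}^2)$. Second, suppose that
the row-generating polynomials of a triangle $[A_{n,k}]$ form a Stieltjes moment
sequence for each $q\ge0$. Then $(\sum_kA_{n,k}x_ky_{n-k})_{n\ge0}$ is a
Stieltjes moment sequence whenever $(x_n)$ and $(y_n)$ are. Together with
Theorem \ref{thm:SM}, these results give the following.

\begin{cor}
Let $r\ge2$. Then
\begin{itemize}
\item[\rm(i)] $(c_{r,n}(q))_{n\ge0}$ is infinitely log-convex for every
$q\ge0$; in particular, so is the sequence of row sums of $[C^{(r)}_{n,k}]$;
\item[\rm(ii)] the convolution $z_n=\sum_{k=0}^nC^{(r)}_{n,k}\,x_ky_{n-k}$
preserves the Stieltjes moment property.
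\end{itemize}
\end{cor}

\begin{rem}
Conjecture \ref{conj} remains open for minors of order at least three when
$r\ge4$. When $r=3$, it remains open for those minors of order at least three
in which both parities occur among the rows and among the columns. By Theorem
\ref{thm:main}(i), each of these minors is a polynomial that is positive on
$(0,\infty)$. We have not proved that its coefficients are nonnegative.
\end{rem}

\end{document}
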